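\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype,paralist}
\usepackage[margin=30mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{top}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CartProd}{\mathbin{\square}}

\title{\bf Bounded-Degree Subgraphs of Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
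\maketitle

\begin{abstract}
Ding and Oporowski [J.~Graph Theory 1995] proved that every graph with bounded treewidth and bounded degree is contained in the strong product of a tree and a complete graph of bounded order. This paper determines how much bounded degree helps when the product also has a path factor, as in the product structure theorem for planar graphs. We show that every $n$-vertex planar graph with maximum degree $\Delta$ is contained in $T\boxtimes P\boxtimes K_c$ for a tree $T$ and a path $P$, where $c$ and the degree of $T$ are $2^{O(\sqrt{\log\Delta\log n})}$, and that this is tight. We show that bounded degree and bounded layered treewidth do not imply product structure: the maximum row treewidth of such graphs is $2^{\Theta(\sqrt{\log\log n})}$, and for a factor of any fixed treewidth $t$ the optimal value of $c$ is $2^{\Theta((\log n)^{1/(t+1)})}$. Finally, we show that for subcubic subgraphs of cartesian, direct and strong products with a path, the treewidth of the other factor cannot in general be reduced at all.
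\end{abstract}

\section{Introduction}

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW20} described planar graphs in terms of paths and graphs of bounded treewidth.

\begin{thm}[\cite{DJMMUW20}]\label{PGPST}
Every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $P$ is a path and $\tw(H)\leq 3$.
\end{thm}

A graph class has \emph{product structure} if its members are contained in products $H\boxtimes P\boxtimes K_c$ with $\tw(H)$ and $c$ bounded. Product structure yields bounded queue-number~\cite{DJMMUW20}, bounded nonrepetitive chromatic number~\cite{DEJWW20}, and asymptotically optimal adjacency labels~\cite{DEGJMM21}. These applications led Hickingbotham and Wood~\cite{HW21} to study the structure of the products themselves, in particular their treewidth.

The graphs to which such theorems are applied are often much sparser than the products that contain them. When there is no path factor, a degree bound simplifies the product as much as one could hope.

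\begin{thm}[\cite{DO95}]\label{DO}
Every graph with treewidth $t$ and maximum degree $\Delta\geq1$ is contained in $T\boxtimes K_{24\Delta(t+1)}$ for some tree $T$.
\end{thm}

In this paper, we determine what becomes of Theorem~\ref{DO} in the presence of a path factor. All the bounds below are tight up to a constant factor in the exponent. Our main results are as follows.

\textbf{Planar graphs:} Dujmovi\'c, Joret, Micek, Morin, and Wood~\cite{DJMMW24} showed that $H$ in Theorem~\ref{PGPST} cannot be made to inherit a degree bound. They constructed $n$-vertex planar graphs $G$ with maximum degree $5$ for which $G\subseteq H\boxtimes P\boxtimes K_c$ implies $\tw(H)\,\Delta(H)\,c\geq 2^{\Omega(\sqrt{\log\log n})}$. To our knowledge, no general $n^{o(1)}$ upper bound was known. We show that the answer for bounded-degree planar graphs is $2^{\Theta(\sqrt{\log n})}$. More generally, for $3\leq\Delta\leq n$, the least $c$ such that every $n$-vertex planar graph with maximum degree at most $\Delta$ is contained in $T\boxtimes P\boxtimes K_c$ for some tree $T$ is
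\[
2^{\Theta(\sqrt{\log\Delta\,\log n})}.
\]
See Theorem~\ref{PlanarMain} and Corollary~\ref{PlanarCor} in Section~\ref{SectionPlanar}.

\textbf{Layered treewidth:} Bounded layered treewidth is a necessary condition for product structure, and it is sufficient for minor-closed classes~\cite{DMW17,DJMMUW20}. Bose, Dujmovi\'c, Javarsineh, Morin, and Wood~\cite{BDJMW22} showed that it is not sufficient in general. Their proof depends on vertices of very large degree, and Theorem~\ref{DO} suggests that the two notions might agree when the degree is bounded. We show that they do not, even for subcubic graphs with layered treewidth $1$, and even if the path is replaced by any graph of subexponential growth. We also determine the size of the gap. For $n$-vertex graphs with bounded degree and bounded layered treewidth, the maximum row treewidth is $2^{\Theta(\sqrt{\log\log n})}$. If $\tw(H)\leq t$ is required for a fixed $t\geq1$, then the optimal value of $c$ is
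\[
2^{\Theta((\log n)^{1/(t+1)})}.
\]
See Theorems~\ref{LayeredMain} and~\ref{LayeredGrowth} in Section~\ref{SectionLayered}.

\textbf{Cartesian, direct and strong products:} Dujmovi\'c, Hickingbotham, Morin, and Wood~\cite{DHMW26} recently proved that the bounded-degree graphs in any proper minor-closed class are contained in $H\boxtimes P\boxtimes K_c$ with $\tw(H)\leq 3$ and $c$ bounded. As in Theorem~\ref{DO}, the treewidth falls to an absolute constant at the expense of the complete graph. We show that no such principle holds for bounded-degree classes with product structure. For every $t\geq 1$ and $\bullet\in\{\CartProd,\times,\boxtimes\}$, there is no $c$ such that all subcubic subgraphs of products $X\bullet P$ with $\tw(X)\leq t$ are contained in products $H\boxtimes P\boxtimes K_c$ with $\tw(H)\leq t-1$. Again, factors of subexponential growth do not help. See Theorem~\ref{Hierarchy} in Section~\ref{SectionHierarchy}.

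All our upper bounds follow from one theorem, proved in Section~\ref{SectionUpper}. The lower bounds share the tools developed in Section~\ref{SectionTools}.

In related work, Kaul~\cite{Kaul26} answered a question of Hickingbotham and Wood~\cite{HW21} by proving that $\tw(G\boxtimes H)+1\geq(\tw(G)+1)(\tw(H)+1)$. Treewidth has been traded for a larger complete factor in the case of $k$-planar graphs and powers of bounded-degree planar graphs~\cite{DHSW24}. The limits of product structure have also been investigated for intersection graphs~\cite{MSSU24} and in comparison with partitions into geodesics~\cite{MSS26}.

\subsection{Preliminaries}

Graphs are finite and simple, and logarithms are binary. A graph $G$ is \emph{contained} in a graph $X$, written $G\subseteq X$, if $G$ is isomorphic to a subgraph of $X$. The maximum degree of $G$ is $\Delta(G)$, and $G$ is \emph{subcubic} if $\Delta(G)\leq3$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. The letter $P$ always denotes a path, whose length is unrestricted.

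Each product of graphs $G_1$ and $G_2$ has vertex set $V(G_1)\times V(G_2)$. Two vertices are adjacent in the \emph{cartesian product} $G_1\CartProd G_2$ if they are equal in one coordinate and adjacent in the other. They are adjacent in the \emph{direct product} $G_1\times G_2$ if they are adjacent in both coordinates. The \emph{strong product} $G_1\boxtimes G_2$ has both types of edge.

A graph has \emph{growth at most $g$} if, for every integer $r\geq0$, each ball of radius $r$ has at most $g(r)$ vertices. A function $g$ is \emph{subexponential} if $g(r)\leq 2^{o(r)}$. For example, the strong product of $K_c$ and $d$ paths has growth at most $c(2r+1)^d$.

A \emph{tree-decomposition} of $G$ is a collection $(B_x:x\in V(R))$ of subsets of $V(G)$, called \emph{bags}, indexed by a tree $R$, such that the ends of each edge lie in a common bag, and the bags containing any given vertex are indexed by a connected set. The \emph{treewidth} $\tw(G)$ is the least $t$ such that $G$ has a tree-decomposition with bags of size at most $t+1$. It is well known that the $\ell\times\ell$ grid has treewidth $\ell$ for $\ell\geq2$, and that
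\begin{equation}\label{Blowup}
\tw(H\boxtimes K_c)\leq c(\tw(H)+1)-1;
\end{equation}
see \cite{HW21}. A \emph{layering} of $G$ is a partition of $V(G)$ into a sequence of \emph{layers} such that each edge lies within a layer or joins consecutive layers. The \emph{layered width} of a tree-decomposition with respect to a layering is the maximum size of the intersection of a bag and a layer. The \emph{layered treewidth} $\ltw(G)$ is the minimum of this quantity over all tree-decompositions and layerings. Planar graphs have layered treewidth at most $3$~\cite{DMW17}. The \emph{row treewidth} $\rtw(G)$ is the minimum treewidth of a graph $H$ with $G\subseteq H\boxtimes P$. It satisfies $\ltw(G)\leq\rtw(G)+1$.

For nodes $p$ and $q$ of a rooted tree $R$, write $q\preceq p$ if $q$ is an ancestor of $p$ (possibly $q=p$), and write $q\prec p$ if also $q\neq p$. The root is regarded as the highest node. Let $R_p:=\{q:p\preceq q\}$. An \emph{elimination tree} of a graph $H$ is a rooted tree $R$ on $V(H)$ in which the ends of each edge of $H$ are comparable. Let $A(p)$ be the set of nodes outside $R_p$ that are adjacent in $H$ to a node of $R_p$. These nodes are proper ancestors of $p$. The \emph{width} of $R$ is $\max_p|A(p)|$.

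It is standard that $\tw(H)$ is the minimum width of an elimination tree of $H$. In one direction, the sets $A(p)\cup\{p\}$ form a tree-decomposition. In the other, one normalises a tree-decomposition so that each bag is the highest bag of exactly one vertex; see~\cite{DMW23}.

Let $W_r(p)$ be the set of nodes that can be reached from $p$ in at most $r$ steps, where a step goes from a node $q$ to a node of $A(q)$. The next lemma is a form of the bound on weak colouring numbers by Grohe et al.~\cite{GKRSS18}; see also~\cite{PS21}. We include its short proof.

\begin{lem}[\cite{GKRSS18,PS21}]\label{Reach}
In an elimination tree of width at most $t$, we have $|W_r(p)|\leq\binom{r+t}{t}$ for every node $p$ and integer $r\geq0$.
\end{lem}

\begin{proof}
We use only that the ancestors of $p$ are linearly ordered, that each set $A(\cdot)$ has size at most $t$, and that $x\in A(z)$ and $x\prec y\preceq z$ imply $x\in A(y)$. Proceed by induction on $r+t$. The claim is trivial if $r=0$ or $A(p)=\emptyset$. Otherwise, let $q$ be the highest node of $A(p)$.

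Consider a sequence of at most $r$ steps from $p$ to an ancestor of $q$. Either it visits $q$, or some step other than the first passes over $q$ and therefore lands in $A(q)$. In both cases its last node is in $W_{r-1}(q)$. Every node $y$ with $q\prec y\preceq p$ has $q\in A(y)$, so restricting to these nodes leaves sets of size at most $t-1$. Hence $|W_r(p)|\leq\binom{r-1+t}{t}+\binom{r+t-1}{t-1}=\binom{r+t}{t}$.
\end{proof}

\section{Upper Bounds}\label{SectionUpper}

In this section we turn a layered tree-decomposition into a product. As in the proof of Theorem~\ref{DO}, we hide an old separator by absorbing its neighbours into a new one. Each repetition may multiply the size of the separator by $\Delta$. We therefore make the decomposition shallow, and then schedule these operations so that few of them accumulate. The first step is a version of a balancing argument of Bodlaender~\cite{Bodlaender89}.

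\begin{lem}\label{Balanced}
For every integer $\alpha\geq1$, every $n$-vertex graph $G$ with $\ltw(G)\leq k$ has a layering and a rooted tree-decomposition of layered width at most $4k\,6^\alpha$, whose tree has at most $\ceil{(\log n+2)/\alpha}$ levels and at most $6^\alpha$ children at each node.
\end{lem}

\begin{proof}
Take a layering and a tree-decomposition of layered width at most $k$, indexed by a tree $J$. By removing redundant bags and then splitting nodes, we may assume that $J$ is subcubic and has at most $2n$ nodes.

Starting with $J$, we recursively process subtrees $J'$ whose neighbourhood $N_J(J')$ has at most two nodes. Choose $x\in V(J')$ such that each component of $J'-x$ has at most $|V(J')|/2$ nodes. If $N_J(J')$ consists of two nodes $a$ and $b$, let $y\in V(J')$ be the node common to the three paths between $a$, $b$ and $x$. Otherwise, let $y:=x$. Give $J'$ the bag $N_J(J')\cup\{x,y\}$, and let its children be the components of $J'-\{x,y\}$. There are at most six of these. Each has at most two neighbours in $J$, namely $y$ and at most one node of $N_J(J')\cup\{x\}$.

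We obtain a rooted tree-decomposition of $J$ with bags of size at most $4$ and at most $\log n+2$ levels. Replacing each node of $J$ by its original bag gives a tree-decomposition of $G$ with layered width at most $4k$. Finally, merge each node whose depth is divisible by $\alpha$ with its descendants at distance less than $\alpha$, taking the union of their bags.
\end{proof}

The schedule is essentially the binomial transformation that Bentley and Saxe~\cite{BS80} used for dynamic data structures. An entry of a sequence is \emph{exposed} if no later entry is strictly larger.

\begin{lem}\label{Schedule}
For all integers $\rho,t\geq0$, there is a sequence of length $\binom{\rho+t}{t}-1$ with entries in $\{1,\dots,\rho\}$, every prefix of which has at most $t$ exposed entries.
\end{lem}

\begin{proof}
Let $\sigma(\rho,t)$ be empty if $\rho=0$ or $t=0$. Otherwise, let it consist of $\sigma(\rho-1,t)$, followed by the entry $\rho$, followed by $\sigma(\rho,t-1)$. The length is given by Pascal's identity. By induction, a prefix of the first block has at most $t$ exposed entries. In any longer prefix, the exposed entries are the middle entry and at most $t-1$ entries of the last block.
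\end{proof}

\begin{thm}\label{Upper}
Let $G$ be an $n$-vertex graph with $\ltw(G)\leq k$ and maximum degree at most $\Delta$, where $\Delta\geq3$. Let $\alpha,\rho,t\geq1$ be integers such that
\[
\alpha\left(\binom{\rho+t}{t}-1\right)\geq\log n+2.
\]
Then $G\subseteq H\boxtimes P\boxtimes K_c$, where $\tw(H)\leq t$ and $c=4k\,6^\alpha\Delta^{3\rho}$. If $t=1$, then $H$ may be taken to be a tree with maximum degree at most $6^\alpha+1$.
\end{thm}

\begin{proof}
Take the layering and the tree-decomposition $(B_x:x\in V(R))$ from Lemma~\ref{Balanced}. For a node $x$ at depth $i$, let $\nu(x)$ be entry $i+1$ of the sequence from Lemma~\ref{Schedule}, which is long enough by assumption. For $v\in V(G)$, let $\tau(v)$ be the highest node whose bag contains $v$. Let $\pi(v)$ be the highest node $x\preceq\tau(v)$ such that $\dist_G(v,B_x)\leq\nu(x)$. Let $H$ be the graph on $V(R)$ with an edge $\pi(u)\pi(v)$ whenever $uv\in E(G)$ and $\pi(u)\neq\pi(v)$.

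Consider such an edge $uv$. Since $u$ and $v$ share a bag, $\tau(u)$ and $\tau(v)$ are comparable, and hence so are $x:=\pi(u)$ and $y:=\pi(v)$. Say $x\prec y$. We claim that
\begin{equation}\label{Hidden}
\nu(z)\leq\nu(x)\quad\text{whenever }x\prec z\prec y.
\end{equation}
There is a path in $G$ from $v$ to $B_x$ of length at most $\nu(x)+1$. It meets $B_z$, since $z$ lies between $x$ and $\tau(v)$. If $\nu(z)>\nu(x)$, then $\dist_G(v,B_z)\leq\nu(z)$, which contradicts the choice of $\pi(v)$. This proves~\eqref{Hidden}.

Thus $R$ is an elimination tree of $H$. By \eqref{Hidden}, each node of $A(p)$ gives an exposed entry in the sequence of $\nu$-values of the proper ancestors of $p$. So $|A(p)|\leq t$ and $\tw(H)\leq t$. The entry of the parent of $p$ is always exposed, so if $t=1$ then $H$ is a subgraph of $R$, and we may replace $H$ by $R$.

Each vertex of $\pi^{-1}(x)$ is within distance $\rho$ of $B_x$, and each ball of radius $\rho$ has at most $\Delta^{\rho+1}$ vertices. Hence each layer contains at most
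$4k\,6^\alpha(2\rho+1)\Delta^{\rho+1}\leq c$
vertices of $\pi^{-1}(x)$. Using $\pi$ as the first coordinate and the layer as the second, we obtain $G\subseteq H\boxtimes P\boxtimes K_c$.
\end{proof}

\section{Small Minors of Products}\label{SectionTools}

We now develop tools for the lower bounds. A \emph{model} of $G$ in a graph $X$ assigns pairwise disjoint connected sets $\mu(v)\subseteq V(X)$ to the vertices of $G$, such that $\mu(u)$ and $\mu(v)$ are joined by an edge whenever $uv\in E(G)$. If there is a model with $|\mu(v)|\leq s$ for all $v$, then $G$ is an \emph{$s$-small minor} of $X$. Working with small minors allows us to split vertices and subdivide edges in our examples afterwards.

Throughout this section, $G$ is an $s$-small minor of $H\boxtimes Q$ with model $\mu$, the graph $Q$ has growth at most $g$, and $R$ is an elimination tree of $H$ of width at most $t$. The \emph{projection} of a set $Y\subseteq V(G)$ is the set of first coordinates of the vertices in $\bigcup_{v\in Y}\mu(v)$. For each node $p$ of $R$, let
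\begin{align*}
C_p&:=\{v\in V(G):\text{the projection of $\{v\}$ is a subset of $R_p$}\},\\
S_p&:=\{v\in V(G):\text{the projection of $\{v\}$ meets $A(p)\cup\{p\}$}\}.
\end{align*}
Note that $C_p\subseteq C_q$ if $q\preceq p$, and $C_p\cap C_q=\emptyset$ if $p$ and $q$ are incomparable.

If $Y$ is connected in $G$, then its projection is connected in $H$, and so contains a node that is an ancestor of all the others. Call this node $\tp(Y)$. (Highest nodes are used similarly in~\cite{DMW23,HW24}.) We have $Y\subseteq C_p$ if and only if $p\preceq\tp(Y)$. Also, $\tp(Y')\preceq\tp(Y)$ for every connected set $Y'\supseteq Y$.

\begin{lem}\label{Basic}
Let $p$ be a node of $R$, let $Y$ be a connected set in $G$ that meets $C_p$, and let $r\geq0$ be an integer.
\begin{compactenum}[\upshape(a)]
\item If $Y\cap S_p=\emptyset$, then $p\prec\tp(Y)$, and in particular $Y\subseteq C_p$.
\item If $\tp(Y)\preceq p$ and $G[Y]$ has diameter at most $r$, then $\tp(Y)\in W_{s(r+1)}(p)$.
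\end{compactenum}
\end{lem}

\begin{proof}
In (a), the projection of $Y$ is connected, meets $R_p$, and avoids $A(p)\cup\{p\}$. It is therefore a subset of $R_p\setminus\{p\}$.

For (b), let $q:=\tp(Y)$. There is a path in $G[Y]$ with at most $r+1$ vertices from $C_p$ to a vertex whose projection contains $q$. Its projection contains a path in $H[R_q]$ from $R_p$ to $q$ with at most $s(r+1)$ nodes. If $q\neq p$, then the first node $p'$ of this path outside $R_p$ satisfies $p'\in A(p)$ and $q\preceq p'$. Repeating this argument with $p'$ and the remainder of the path, we reach $q$ in at most $s(r+1)$ steps.
\end{proof}

The next lemma is our only use of the factor $Q$.

\begin{lem}\label{Balls}
For every node $p$, each ball of radius $r$ in $G$ contains at most $(t+1)\,g(s(r+1))$ vertices of $S_p$. If $Q=P\boxtimes K_c$, then it contains at most $3(t+1)sc(r+1)$ vertices of $S_p$.
\end{lem}

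\begin{proof}
As $v$ ranges over the ball, the second coordinates of the vertices in $\mu(v)$ lie in a single ball $B$ of radius $s(r+1)$ in $Q$. If also $v\in S_p$, then $\mu(v)$ meets $(A(p)\cup\{p\})\times B$. The first claim follows since the sets $\mu(v)$ are disjoint. For the second, take $g(r)=c(2r+1)$.
\end{proof}

Let $0<\delta<\frac12$, and let $v$ be a random vertex of $G$, with any distribution. The nodes $p$ with $\Pr[v\in C_p]\geq1-\delta$ include the root and are pairwise comparable. The lowest of them is the \emph{$\delta$-location} of $v$. The next lemma shows that the location constrains every set that is robustly linked to $v$, however far from $v$ that set may be.

\begin{lem}\label{Location}
Let $\theta$ be the $\delta$-location of a random vertex $v$, and let $U$ be a fixed connected set in $G$. Suppose there is a random connected set $Z$ that always contains $v$ and meets $U$, such that $\Pr[Z\cap S_p\neq\emptyset]\leq\delta$ for every node $p$. Then $U$ meets $C_\theta$, and $\tp(U)\preceq\theta$.
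\end{lem}

\begin{proof}
With probability at least $1-2\delta>0$, we have $v\in C_\theta$ and $Z\cap S_\theta=\emptyset$. In this case $Z\subseteq C_\theta$ by Lemma~\ref{Basic}(a), so $U$ meets $C_\theta$. Now let $q:=\tp(U)$. Then $Z$ always meets $C_q$. By Lemma~\ref{Basic}(a), $v\in C_q$ whenever $Z$ avoids $S_q$. Thus $\Pr[v\in C_q]\geq1-\delta$, and so $q\preceq\theta$.
\end{proof}

In most of our applications, $U$ consists of the first few levels of a complete tree, and $Z$ follows a random branch away from $U$. The underlying observation, that a small separator cannot block all the branches of a tree except near its root, is also central to~\cite{DJMMW24}.

\section{Planar Graphs}\label{SectionPlanar}

We now construct planar graphs for which Theorem~\ref{Upper} is tight when $t=1$. Like the lower bound in~\cite{DJMMW24}, our argument plays the growth of trees against the connectivity of a grid. The new ingredient is a second grid, whose edges are shared between the roots of two families of trees.

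Fix integers $\ell\geq96$ and $2\leq d\leq\ell$. Let $M$ be the $\ell\times\ell$ grid. Order $V(M)$ row by row, traversing the rows alternately from the left and from the right, so that consecutive vertices are adjacent. An edge of $M$ is \emph{upper} if its ends are consecutive or if it joins rows $i$ and $i+1$ for some odd $i$. The other edges are \emph{lower}. The edges between any two consecutive rows are nested in this order. Hence no two upper edges cross, and no two lower edges cross.

Let $L:=\ell^2$, and let $h$ be the least integer with $d^h\geq\ell^4$. Then $d^h\leq\ell^5$ and $h\leq L$. Construct $G_{\ell,d}$ as follows.
\begin{compactitem}
\item Take a grid $\Gamma$ with $L$ rows and $Ld^h$ columns. Divide it into $L$ \emph{blocks} of $d^h$ consecutive columns, indexed in order by $V(M)$.
\item For each $x\in V(M)$, add two complete $d$-ary trees of height $h$. The \emph{upper tree} has root $u_x$, and its leaves, in order, are the first-row vertices of block $x$. The \emph{lower tree} has root $u'_x$, and its leaves, in order, are the last-row vertices of block $x$.
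\item Add the edge $u_xu_y$ for each upper edge $xy$ of $M$, and add the edge $u'_xu'_y$ for each lower edge $xy$.
\end{compactitem}
Drawing the upper trees and edges above $\Gamma$, and the lower trees and edges below $\Gamma$, shows that $G_{\ell,d}$ is planar. It has maximum degree at most $d+3$, and it has at most $2\ell^9$ vertices. The roots $u_x$ form a path, so every vertex is at distance less than $2L+2h\leq4L$ from any given root $u_x$.

\begin{lem}\label{PlanarLower}
Suppose that $G_{\ell,d}$ is a $3$-small minor of $T\boxtimes P\boxtimes K_c$ for some tree $T$. Then $\log(18c)=\Omega(\sqrt{\log d\,\log\ell})$, where the implied constant is absolute.
\end{lem}

\begin{proof}
Let $\kappa:=18c$. We may assume that $\kappa\leq\ell$, since $d\leq\ell$. Root $T$ arbitrarily, and use the notation of Section~\ref{SectionTools} with $H=R=T$, $t=1$ and $s=3$. Here $W_r(p)$ is the set of ancestors of $p$ at distance at most $r$ from $p$. By Lemma~\ref{Balls}, each ball of radius $r$ contains at most $\kappa(r+1)$ vertices of $S_p$. In particular, $|S_p|\leq4\kappa L$.

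Let $D$ be the least integer with $d^D\geq(96\kappa)^2$. Then $D\leq h$. The \emph{cap} of an upper or lower tree is its set of vertices of depth at most $D$. For $x\in V(M)$, choose a column of block $x$ uniformly at random, and let $\theta(x)$ be the $\frac14$-location of its first vertex. For each node $p$, this column meets $S_p$ with probability at most $4\kappa L/\ell^4\leq\frac18$. In either tree of $x$, the path from the chosen column to depth $D$ meets $S_p$ with probability at most
\[
\sum_{i\geq D}\kappa(i+1)d^{-i}\leq\kappa d^{-D/2}\sum_{i\geq0}(i+1)2^{-i/2}\leq12\kappa d^{-D/2}\leq\tfrac18.
\]
By Lemma~\ref{Location}, each of the two caps $U$ of $x$ meets $C_{\theta(x)}$ and satisfies $\tp(U)\preceq\theta(x)$.

Let $\rho:=6D+6$, and for each node $q$ of $T$ let
\[
B_q:=\{x\in V(M):q\in W_\rho(\theta(x))\}.
\]
These sets form a tree-decomposition of $M$. Indeed, each set $W_\rho(\theta(x))$ is connected in $T$. For each edge $xy$ of $M$, a cap of $x$ and a cap of $y$ together form a connected set $Y$ that induces a graph of diameter at most $2D+1$. Applying Lemma~\ref{Basic}(b) to $\theta(x)$ and to $\theta(y)$ shows that $x,y\in B_{\tp(Y)}$.

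It remains to bound the size of the bags. Fix a node $p$, and choose a row of $\Gamma$ that contains at most $4\kappa$ vertices of $S_p$. Deleting these vertices splits the row into at most $4\kappa+1$ paths. Call a block \emph{cut} if it contains a deleted vertex. Consider a block $x$ that is not cut and satisfies $p\preceq\theta(x)$. One of the paths, say with vertex set $U$, meets every column of $x$. By Lemma~\ref{Location}, with $Z$ the random column, $U$ meets $C_{\theta(x)}\subseteq C_p$ and $\tp(U)\preceq\theta(x)$. Since $U$ avoids $S_p$, Lemma~\ref{Basic}(a) gives
\[
p\prec\tp(U)\preceq\theta(x).
\]
So $\theta(x)\neq p$, and $U$ determines which child of $p$ is an ancestor of $\theta(x)$. At most $4\kappa$ blocks are cut. Hence $|\theta^{-1}(p)|\leq4\kappa$, and at most $8\kappa+1$ children of $p$ are ancestors of nodes in the image of $\theta$.

It follows that $|B_q|\leq4\kappa\sum_{i=0}^{\rho}(8\kappa+1)^i\leq(10\kappa)^{\rho+1}$ for every $q$. Since $\tw(M)=\ell$,
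\[
\log\ell\leq(\rho+1)\log(10\kappa)=O\!\left(\log\kappa+\frac{\log^2\kappa}{\log d}\right).
\]
The lemma follows since $d\leq\ell$.
\end{proof}

\begin{thm}\label{PlanarMain}
The following hold for all sufficiently large $n$ and all $\Delta$ with $3\leq\Delta\leq n$, with absolute implied constants.
\begin{compactenum}[\upshape(a)]
\item Every $n$-vertex planar graph with maximum degree at most $\Delta$ is contained in $T\boxtimes P\boxtimes K_c$ for some tree $T$, where $c$ and $\Delta(T)$ are at most $2^{O(\sqrt{\log\Delta\log n})}$.
\item There is an $n$-vertex planar graph $G$ with maximum degree at most $\Delta$ such that if $G\subseteq T\boxtimes P\boxtimes K_c$ for any tree $T$, then $c\geq2^{\Omega(\sqrt{\log\Delta\log n})}$.
\end{compactenum}
\end{thm}

\begin{proof}
For (a), apply Theorem~\ref{Upper} with $k=3$, $t=1$, $\rho=\ceil{\sqrt{\log n/\log\Delta}}$ and $\alpha=\ceil{(\log n+2)/\rho}$.

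For (b), let $\ell:=\floor{n^{1/10}}$ and $d:=\min\{\ell,\max\{2,\Delta-3\}\}$. Then $\log d=\Omega(\log\Delta)$. If $\Delta\geq5$, take $G_{\ell,d}$. Otherwise, take $G_{\ell,2}$ and split each vertex into a path on at most three vertices, respecting the embedding, to obtain a subcubic planar graph. In both cases there are at most $6\ell^9\leq n$ vertices. Add isolated vertices to obtain $G$. Since $G_{\ell,d}$ is a $3$-small minor of $G$, Lemma~\ref{PlanarLower} applies.
\end{proof}

This determines the quantity that was bounded from below in~\cite{DJMMW24}.

\begin{cor}\label{PlanarCor}
Let $\beta(G)$ be the minimum of $(\tw(H)+1)(\Delta(H)+1)c$ subject to $G\subseteq H\boxtimes P\boxtimes K_c$. For fixed $\Delta\geq3$, the maximum of $\beta(G)$ over all $n$-vertex planar graphs with maximum degree at most $\Delta$ is $2^{\Theta(\sqrt{\log n})}$.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{PlanarMain}(a). Applying Theorem~\ref{DO} to an optimal $H$ gives $G\subseteq T\boxtimes P\boxtimes K_{24\beta(G)}$ for some tree $T$. The lower bound thus follows from Theorem~\ref{PlanarMain}(b).
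\end{proof}

Bounded-degree graphs in a proper minor-closed class have bounded layered treewidth~\cite{DEMWW22}. So by Theorem~\ref{Upper}, Corollary~\ref{PlanarCor} holds for every proper minor-closed class that includes all planar graphs.

One case of the trade-off for planar graphs is not settled here. For $\tw(H)\leq2$ and bounded degree, Theorem~\ref{Upper} gives $c\leq2^{O((\log n)^{1/3})}$. The next section shows that this is tight for bounded layered treewidth. We do not know the correct order of growth for planar graphs.

\section{Layered Treewidth and Row Treewidth}\label{SectionRow}

Our remaining results come from one construction. We start with a binary tree that has many additional edges between ancestors and descendants. We then spread the additional edges over the rows of a product so that each row receives only a matching. The resulting graph has bounded degree, but we show that any product containing it must still account for the additional edges.

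\subsection{The Construction}

Let $m\geq2$ and $h\geq2m$ be integers, and let $F$ be a set of pairs of integers $(a,b)$ with $0\leq a\leq b-2$ and $b\leq m$. Let $T_h$ be the complete binary tree whose vertices are the binary words of length at most $h$, where the children of $x$ are $x0$ and $x1$. Let $X_{F,h}$ be obtained from $T_h$ by joining $x$ to $xw$ whenever $(|x|,|xw|)\in F$.

A \emph{row} is either the symbol $0$ or a pair $(a,w)$, where $w$ is a binary word with $(a,a+|w|)\in F$. Let $N$ be the number of rows, which does not depend on $h$. Let $\Lambda$ be a path whose vertices are the rows, in any order. Define $G_{F,h}$ by starting with $T_h\CartProd\Lambda$ and adding, for each row $\lambda=(a,w)$, the matching
\[
\{(x,\lambda)(xw,\lambda):|x|=a\}.
\]
Every vertex of $G_{F,h}$ is at distance less than $N+h$ from the root of the tree in row $0$.

To reduce the layered treewidth to $1$, we use the following result of Bose et al.

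\begin{lem}[\cite{BDJMW22}]\label{Subdivide}
Every graph with layered treewidth $k$ has a subdivision with layered treewidth $1$ in which each edge is subdivided at most $2k-2$ times.
\end{lem}

\begin{lem}\label{Subcubic}
The graph $G_{F,h}$ is a $52$-small minor of each of the following:
\begin{compactenum}[\upshape(a)]
\item a subcubic graph with layered treewidth $1$ and at most $52\,|V(G_{F,h})|$ vertices;
\item for each $\bullet\in\{\CartProd,\times,\boxtimes\}$, a subcubic graph contained in $X\bullet P$ for some graph $X$ with $\tw(X)=\tw(X_{F,h})$.
\end{compactenum}
\end{lem}

\begin{proof}
For $y\in V(T_h)$, define a bag $B_y$ as follows. Include the copies of $y$ and of its parent (if any) in every row. For each row $\lambda=(a,w)$, also include $(x,\lambda)$ if $|x|=a$ and $y$ lies on the path in $T_h$ from $x$ to $xw$. There is at most one such $x$, since it is a prefix of $y$. These bags form a tree-decomposition of $G_{F,h}$ with at most three vertices from each row in each bag.

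The edges within each row can be partitioned into four matchings. Replace each row by four consecutive rows, each receiving one of these matchings, and join the copies of each word in consecutive rows. The resulting graph $G'$ is subcubic and is contained in $X_{F,h}\CartProd P$. Moreover, $G_{F,h}$ is a $4$-small minor of $G'$. Replacing each vertex by its four copies in the above bags shows that $\ltw(G')\leq3$.

If each edge of $G'$ is subdivided at most four times, then assigning the new vertices on each edge to one of its ends gives a model of $G_{F,h}$ that covers the subdivision with sets of size at most $4(1+3\cdot4)=52$. So (a) follows from Lemma~\ref{Subdivide}.

The graph $G'$ proves (b) for the cartesian and strong products. For the direct product, subdivide each edge of $G'$ once. Let $X$ be obtained from $X_{F,h}$ by subdividing each edge $xy$ with a vertex $e_{xy}$, and attaching a new leaf $x'$ to each original vertex $x$. This does not change the treewidth. Number the rows of $G'$ consecutively. Map $(x,i)$ to $(x,2i)$, map the vertex subdividing $(x,i)(x,i+1)$ to $(x',2i+1)$, and map the vertex subdividing $(x,i)(y,i)$ to $(e_{xy},2i+1)$. This embeds the subdivision in $X\times P$.
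\end{proof}

Now suppose that $G_{F,h}$ is a $52$-small minor of $H\boxtimes Q$, fix an elimination tree of $H$ of width $\tw(H)$, and use the notation of Section~\ref{SectionTools}. For $\kappa\geq1$, say that the model is \emph{$\kappa$-thin} if, for every node $p$,
\begin{compactitem}
\item each ball of radius $r\geq0$ contains at most $\kappa2^{r/4}$ vertices of $S_p$; and
\item $|S_p|\leq\kappa2^{h/4}$.
\end{compactitem}
The next lemma is the core of the lower bounds. It associates with a random branch of $T_h$ a sequence of nodes of the elimination tree, in which each pair in $F$ is likely to give a shortcut.

\begin{lem}\label{Core}
Suppose that the model is $\kappa$-thin. Let $D$ be an integer with $1\leq D\leq m$ and $\delta:=7\kappa2^{-D/4}\leq\frac18$, and let $\rho:=260D$. Then there are random nodes $\theta_0,\dots,\theta_m$ with the following properties.
\begin{compactenum}[\upshape(a)]
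\item For each $j$ with $0\leq j\leq m-D$, with probability at least $1-2\delta$,
\[
\theta_j\prec\theta_{j'}\quad\text{for all $j'$ with }j+D\leq j'\leq m.
\]
\item For each pair $(a,b)$ with $D\leq a<b\leq m$ such that $(a,b)\in F$ or $b=a+D$, with probability at least $1-2\delta$ there is a node $q\preceq\theta_b$ such that
\[
\theta_{a-D}\prec q\preceq\theta_a,\qquad\text{and}\qquad q\in W_\rho(p')\ \text{ whenever }q\preceq p'\preceq\theta_b.
\]
\end{compactenum}
\end{lem}

\begin{proof}
Let $\eta:=\kappa2^{-D/4}$, so that $\delta=7\eta$. Let $z$ be a uniformly random word of length $h$, and let $z_j$ be its prefix of length $j$. For each word $x$ of length $j\leq m$, let $\theta(x)$ be the $\delta$-location of $(z,0)$ conditioned on $z_j=x$. Define $\theta_j:=\theta(z_j)$. For each row $\lambda$, let
\begin{align*}
U(x,\lambda)&:=\{(xy,\lambda):|y|\leq D\},\\
Z(j,\lambda)&:=\{(z_i,\lambda):j+D\leq i\leq h\}\cup(\{z\}\times V(\Lambda)).
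\end{align*}
Both sets are connected, and $Z(j,\lambda)$ contains $(z,0)$ and meets $U(z_j,\lambda)$.

Fix $x$, $\lambda$ and a node $p$. Given $z_j=x$, the vertex $(z_{j+i},\lambda)$ is uniformly distributed over $2^i$ vertices within distance $i$ of $(x,\lambda)$. Similarly, $\{z\}\times V(\Lambda)$ is uniformly distributed over at least $2^{h-m}$ disjoint sets. Since the model is $\kappa$-thin and $h\geq2m\geq2D$,
\begin{equation}\label{Tail}
\Pr\big[Z(j,\lambda)\cap S_p\neq\emptyset\mid z_j=x\big]\leq\sum_{i\geq D}\kappa2^{i/4-i}+\kappa2^{h/4-(h-m)}\leq4\eta.
\end{equation}
By Lemma~\ref{Location}, for every word $x$ of length at most $m$ and every row $\lambda$,
\begin{equation}\label{Cap}
U(x,\lambda)\cap C_{\theta(x)}\neq\emptyset\qquad\text{and}\qquad\tp(U(x,\lambda))\preceq\theta(x).
\end{equation}

We first prove (a). Condition on $z_j=x$, let $p:=\theta(x)$, and consider the connected set
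\[
Y:=Z(j,0)\cup\bigcup_{j'=j+D}^{m}U(z_{j'},0).
\]
The $2^i$ possibilities for $U(z_{j+i},0)$ are disjoint and lie within distance $i+D$ of $(x,0)$. Together with \eqref{Tail}, this shows that $Y$ meets $S_p$ with probability at most
\[
4\eta+\sum_{i\geq D}\kappa2^{(i+D)/4-i}\leq7\eta=\delta.
\]
Also, $(z,0)\notin C_p$ with probability at most $\delta$. If neither event occurs, then by Lemma~\ref{Basic}(a) and \eqref{Cap},
\[
\theta_j=p\prec\tp(Y)\preceq\tp(U(z_{j'},0))\preceq\theta_{j'}
\]
for all $j'$ with $j+D\leq j'\leq m$. This proves (a).

Now we prove (b). Write $z_b=xyw$, where $|x|=a-D$ and $|y|=D$, and let $p:=\theta(x)=\theta_{a-D}$. If $(a,b)\in F$, then let
\[
\lambda:=(a,w)\qquad\text{and}\qquad Y:=U(xy,\lambda)\cup U(xyw,\lambda).
\]
Otherwise $b=a+D$, and we let $\lambda:=0$ and $Y:=\{(xyy',0):|y'|\leq2D\}$. In both cases, $Y$ contains $U(z_a,\lambda)$ and $U(z_b,\lambda)$, and each vertex of $Y$ is joined to $(xy,\lambda)$ by a path in $Y$ of length at most $2D$. Thus $Y$ induces a graph of diameter at most $4D$, and lies within distance $3D$ of $(x,\lambda)$. We consider three bad events.
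\begin{compactitem}
\item Given $x$ and $w$, both $p$ and $\lambda$ are determined, and the $2^D$ choices of $y$ give disjoint sets $Y$. So $Y$ meets $S_p$ with probability at most $\kappa2^{3D/4-D}=\eta$.
\item Given $z_b$, both $p$ and $\lambda$ are determined. So by \eqref{Tail}, $Z(b,\lambda)$ meets $S_p$ with probability at most $4\eta$.
\item Given $x$, we have $(z,0)\notin C_p$ with probability at most $\delta$.
\end{compactitem}
With probability at least $1-2\delta$, none of these events occurs. Then the connected set $Y\cup Z(b,\lambda)$ meets $C_p$ and avoids $S_p$. By Lemma~\ref{Basic}(a), the node $q:=\tp(Y)$ satisfies $p\prec q$. By \eqref{Cap}, we have $q\preceq\theta_a$ and $q\preceq\theta_b$, and $Y$ meets $C_{\theta_b}$. If $q\preceq p'\preceq\theta_b$, then $Y$ also meets $C_{p'}$. Since $52(4D+1)\leq\rho$, Lemma~\ref{Basic}(b) gives $q\in W_\rho(p')$, as required.
\end{proof}

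For factors of subexponential growth, thinness is obtained by taking $h$ large.

\begin{lem}\label{Thin}
For every integer $t\geq0$ and subexponential function $g$, there exists $\kappa\geq1$ such that the model is $\kappa$-thin whenever $h\geq N$, $\tw(H)\leq t$, and $Q$ has growth at most $g$.
\end{lem}

\begin{proof}
Choose $\kappa$ such that $(t+1)g(52(r+1))\leq\kappa2^{r/8}$ for all $r\geq0$. Apply Lemma~\ref{Balls}, noting that $G_{F,h}$ has radius at most $2h$.
\end{proof}

\subsection{Bounded Layered Treewidth}\label{SectionLayered}

We first apply Lemma~\ref{Core} with all the shortcuts starting at the same depth. Let
\[
F_m:=\{(a,m):0\leq a\leq m-2\}.
\]
For this choice, $N\leq2^{m+1}$.

\begin{lem}\label{Star}
Suppose that $F=F_m$, that $\tw(H)\leq t$, and that the model is $\kappa$-thin. Let $D:=\ceil{4\log(56\kappa)}$. Then
\[
m\leq8D\binom{260D+t}{t}.
\]
\end{lem}

\begin{proof}
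We may assume that $m\geq6D$, so Lemma~\ref{Core} applies. There are at least $m/(4D)$ positive multiples $a$ of $2D$ with $a\leq m-D$. Call such an $a$ \emph{good} if the event in Lemma~\ref{Core}(a) occurs for $j=a$, and the event in Lemma~\ref{Core}(b) occurs for $(a,m)$. This has probability at least $1-4\delta\geq\frac12$. So there is an outcome with at least $m/(8D)$ good values.

Each good $a$ gives a node $q_a\in W_\rho(\theta_m)$. If $a<a'$ are good, then $a'-D\geq a+D$, and so
\[
q_a\preceq\theta_a\prec\theta_{a'-D}\prec q_{a'}.
\]
Thus these nodes are distinct, and the result follows from Lemma~\ref{Reach}.
\end{proof}

\begin{thm}\label{LayeredMain}
Fix integers $k\geq1$ and $\Delta\geq3$. Let $\mathcal G_n$ be the set of $n$-vertex graphs with layered treewidth at most $k$ and maximum degree at most $\Delta$.
\begin{compactenum}[\upshape(a)]
\item The maximum row treewidth of a graph in $\mathcal G_n$ is $2^{\Theta(\sqrt{\log\log n})}$.
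\item For each fixed $t\geq1$, the least $c$ such that every graph in $\mathcal G_n$ is contained in $H\boxtimes P\boxtimes K_c$ for some graph $H$ with $\tw(H)\leq t$ is $2^{\Theta((\log n)^{1/(t+1)})}$.
\end{compactenum}
\end{thm}

\begin{proof}
We begin with the upper bounds. For (b), apply Theorem~\ref{Upper} with $\alpha=\rho$ as small as possible. Then $\rho=O((\log n)^{1/(t+1)})$ and $c=2^{O(\rho)}$. For (a), take
\[
\alpha:=1,\qquad\rho:=\ceil*{\sqrt{\log\log n}},\qquad t:=\rho\ceil*{(\log n+3)^{1/\rho}}.
\]
Then $\binom{\rho+t}{t}\geq(t/\rho)^\rho\geq\log n+3$. By Theorem~\ref{Upper} and \eqref{Blowup}, each graph in $\mathcal G_n$ has row treewidth at most $24k\Delta^{3\rho}(t+1)=2^{O(\sqrt{\log\log n})}$.

For the lower bounds, let $n$ be large, and let $m:=\floor{(\log n-8)/5}$ and $h:=4m$. Then $G_{F_m,h}$ has at most $2^{5m+2}$ vertices. Add isolated vertices to the graph from Lemma~\ref{Subcubic}(a) to obtain an $n$-vertex subcubic graph $G$ with layered treewidth $1$.

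Suppose that $G\subseteq H\boxtimes P\boxtimes K_c$, where $\tw(H)\leq t$ and $t\geq1$. Then $G_{F_m,h}$ is a $52$-small minor of this product. We have $r+1\leq4\cdot2^{r/4}$ for all $r\geq0$, and $N+h\leq2^{m+1}+4m\leq4\cdot2^{h/4}$. So by Lemma~\ref{Balls}, the model is $\kappa$-thin for $\kappa:=624(t+1)c$. By Lemma~\ref{Star},
\[
m\leq8D\binom{260D+t}{t},\qquad\text{where }D=O(\log((t+1)c)).
\]
If $t$ is fixed, then $m=O(D^{t+1})$, which gives $\log c=\Omega((\log n)^{1/(t+1)})$. If instead $c=1$, then the bound $\binom{260D+t}{t}\leq(t+1)^{260D}$ gives $\log m=O(\log^2(t+1))$. Hence $\rtw(G)\geq2^{\Omega(\sqrt{\log\log n})}$.
\end{proof}

The failure of product structure cannot be repaired by allowing several path factors, or any other factor of subexponential growth.

\begin{thm}\label{LayeredGrowth}
For every integer $t\geq0$ and subexponential function $g$, there is a subcubic graph with layered treewidth $1$ that is not contained in $H\boxtimes Q$ for any graph $H$ with $\tw(H)\leq t$ and any graph $Q$ with growth at most $g$.
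\end{thm}

\begin{proof}
Take $\kappa$ from Lemma~\ref{Thin}, and choose $m$ large enough to violate the inequality in Lemma~\ref{Star}. The graph given by Lemma~\ref{Subcubic}(a) for $F=F_m$ and $h=\max\{2m,N\}$ has the required property.
\end{proof}

\subsection{Cartesian, Direct and Strong Products}\label{SectionHierarchy}

We now turn to graphs that do have product structure. Here we choose $F$ so that $X_{F,h}$ has treewidth at most $t$, and compose shortcuts to show that the exponent $t$ in Lemma~\ref{Reach} is needed.

\begin{thm}\label{Hierarchy}
Let $t\geq1$ be an integer, let $\bullet\in\{\CartProd,\times,\boxtimes\}$, and let $g$ be a subexponential function. Then there is a subcubic graph $G$ such that:
\begin{compactitem}
\item $G\subseteq X\bullet P$ for some graph $X$ with $\tw(X)\leq t$; and
\item if $G\subseteq H\boxtimes Q$ and $Q$ has growth at most $g$, then $\tw(H)\geq t$.
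\end{compactitem}
\end{thm}

\begin{proof}
Let $\ell$ be sufficiently large in terms of $t$ and $g$. Let $m:=\ell^t$,
\[
F:=\{(a,a+\ell^i):1\leq i\leq t-1,\ 0\leq a<m,\ \ell^i\text{ divides }a\},
\]
and $h:=\max\{2m,N\}$. Note that $|F|\leq m$. Let $G$ be the graph from Lemma~\ref{Subcubic}(b).

The tree $T_h$ is an elimination tree of $X_{F,h}$. In this tree, each node of $A(y)$ is the ancestor of $y$ whose depth is the largest multiple of $\ell^i$ less than $|y|$, for some $i\in\{0,\dots,t-1\}$. Hence $\tw(X_{F,h})\leq t$, which proves the first property.

For the second, suppose that $G\subseteq H\boxtimes Q$, where $\tw(H)\leq t-1$ and $Q$ has growth at most $g$. By Lemma~\ref{Thin}, the resulting model of $G_{F,h}$ is $\kappa$-thin, where $\kappa$ does not depend on $\ell$. Let $D:=\ceil{4\log(56\kappa m)}$. Then $D=O(\log\ell)$, so we may assume that $2D\leq\ell$. Apply Lemma~\ref{Core}, in which $\delta\leq1/(8m)$. That lemma lists at most $3m$ events, and each fails with probability at most $1/(4m)$. Fix an outcome in which they all occur.

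For $D\leq a\leq m$, say that a node $q$ is \emph{at position $a$} if $\theta_{a-D}\prec q\preceq\theta_a$. By Lemma~\ref{Core}(a), the node $\theta_m$ is at position $m$, and nodes at positions that differ by at least $2D$ are distinct.

A \emph{move} goes from $b$ to $a$, where $D\leq a<b\leq m$ and either $(a,b)\in F$ or $b=a+D$. We claim that if $p$ is at position $b$ and there is a move from $b$ to $a$, then $W_\rho(p)$ contains a node at position $a$. Let $q$ be the node given by Lemma~\ref{Core}(b), which is at position $a$. Either $a=b-D$ or $a\leq b-2D$, so
\[
q\preceq\theta_a\preceq\theta_{b-D}\prec p\preceq\theta_b.
\]
Thus $q\in W_\rho(p)$, as claimed.

Let $b$ be one of the $\ell^{t-1}$ multiples of $\ell$ with $\ell\leq b\leq m$. Write $m-b$ in base $\ell$, and subtract the corresponding powers of $\ell$ from $m$, largest first. This leads from $m$ to $b$ in at most $(t-1)\ell$ moves. With at most $\ell$ further moves we can reach any of the positions
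\[
b-2Dj,\qquad 0\leq j<\floor{\ell/(2D)}.
\]
Over all choices of $b$ and $j$, these positions are at least $2D$ and pairwise differ by at least $2D$. By the claim, $W_{t\ell\rho}(\theta_m)$ contains a node at each of them. By Lemma~\ref{Reach},
\[
\ell^{t-1}\floor*{\frac{\ell}{2D}}\leq|W_{t\ell\rho}(\theta_m)|\leq\binom{t\ell\rho+t-1}{t-1}=O\big((\ell\log\ell)^{t-1}\big).
\]
The left side is $\Omega(\ell^t/\log\ell)$, which is a contradiction for large $\ell$.
\end{proof}

Taking $g(r)=c(2r+1)$ in Theorem~\ref{Hierarchy} covers all products $H\boxtimes P\boxtimes K_c$. Thus the excluded minor in the theorem of Dujmovi\'c, Hickingbotham, Morin, and Wood~\cite{DHMW26} cannot be replaced by a bound on row treewidth, whatever absolute constant is allowed in place of $3$. Finally, Theorems~\ref{LayeredGrowth} and~\ref{Hierarchy} do not extend to all exponential functions $g$, since every subcubic graph $G$ is isomorphic to $K_1\boxtimes G$ and has growth at most $3\cdot2^r$.

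\end{document}
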